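\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3cm,hmargin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\textsc{Parking on general supercritical Bienaym\'e--Galton--Watson trees:\\ the threshold and the exponent $3/4$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cars arrive on the vertices of a supercritical Bienaym\'e--Galton--Watson tree and move towards the root until they find a free vertex. We give an explicit necessary and sufficient condition for the number of cars reaching the root to be finite. It holds for every offspring distribution and every car arrival distribution, with no moment assumption, and the arrivals may depend on the degree. We also obtain a variational formula for the probability that the root stays free. Finally, under a regularity assumption, we prove that at distance $\eps$ above the threshold the free energy is $\exp(-\eps^{-3/4+o(1)})$.
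\end{abstract}

\section{Introduction}
Parking goes back to Konheim \& Weiss \cite{KW} on the line, and to Lackner \& Panholzer \cite{LP} on rooted trees. On \emph{critical} Bienaym\'e--Galton--Watson trees with finite variance, its phase transition is located by a formula involving only the first two moments of the model \cite{GP,CH,Co}.

On \emph{supercritical} trees, Goldschmidt \& Przykucki \cite{GP} showed that a transition occurs. Bahl, Barnet \& Junge \cite{BBJ} gave bounds on the threshold and asked for an exact formula. To our knowledge, this has been achieved for two kinds of trees: the binary tree, by Aldous, Contat, Curien \& H\'enard \cite{ACCH}, and trees with geometric offspring distribution, by Chen \& Contat \cite{CC}. Extensions are discussed in \cite[Section 6]{ACCH}, and general offspring distributions and degree-dependent arrivals are proposed as further problems in \cite[Section 3.3]{CC}. We solve these two problems, and then find the exponent which governs the process just above its threshold.

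\paragraph{Parking on trees.}
Let $(A,N)$ be a pair of non-negative random integers, not necessarily independent. Our only standing assumptions are
\[ m:=\E[N]\in(1,\infty]\qquad\text{and}\qquad \P(A\geq2)>0 .\]
We build a rooted tree $\mathcal T$ from i.i.d.\ copies $(A_u,N_u)$ of this pair: the vertex $u$ has $N_u$ children and receives $A_u$ cars. Every vertex has room for one car. A car stops at the first free vertex on the path from its arrival vertex to the root, and leaves the tree if there is none.

As in \cite{ACCH,CC}, the cars are let in one generation at a time. We write $Z_n$ for the number of cars which leave the tree when only those arriving at height less than $n$ are let in, so that $Z_0=0$. The \emph{flux} is $Z=\lim\uparrow Z_n=(X-1)_+$, where $X$ is the total number of cars visiting the root. There are two regimes (see \cite{GP} and Lemma \ref{lem:dicho}):
\begin{itemize}
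\item $X<\infty$ almost surely \emph{(subcritical regime)};
\item $X=\infty$ almost surely on the event that $\mathcal T$ is infinite \emph{(supercritical regime)}.
\end{itemize}
Our criterion is expressed through the functions
\[ \Phi(y,h):=\E\big[y^Ah^N\big]\qquad\text{and}\qquad V(y,h):=\frac{yh-\Phi(y,h)}{y-1}.\]
Derivatives of generating functions are taken term by term and may be infinite. We call $(y,h)\in(1,\infty)^2$ a \emph{barrier} if
\begin{equation}\label{eq:barrier}
\partial_h\Phi(y,h)\leq y\qquad\text{and}\qquad h+(y-1)\,\partial_y\Phi(y,h)\leq\Phi(y,h)<\infty .
\end{equation}

\begin{theorem}[Location of the threshold]\label{thm:main}
The parking process is subcritical if and only if there exists a barrier. In that case $\E[y^Z]\leq h$ for every barrier $(y,h)$, and
\[ \P(X=0)=\min\{V(y,h):(y,h)\text{ is a barrier}\}.\]
The minimum is attained at a barrier such that $\partial_h\Phi(y,h)=y$.
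\end{theorem}

In particular $\E[X]<\infty$ in the subcritical regime, which is the definition used in \cite{CC}. When $N$ is geometric and independent of $A$, Theorem \ref{thm:main} gives back \cite[Theorem 1]{CC}, see Section \ref{sec:examples}. The main theorems of \cite{ACCH,CC} assume that a certain point $t_c$ exists, and the remaining cases are discussed separately there. No such distinction is needed here. Note also that $p=\P(X=0)$ determines the law of the flux: its generating function is the only analytic solution of $yH=\Phi(y,H)+(y-1)p$ near $y=1$ with $H(1)=1$.

\paragraph{Above the threshold.}
When $m$ and $\E[A]$ are finite, the size of the flux in the supercritical regime is measured by the \emph{free energy}
\[ \mathcal F:=\lim_{n\to\infty}m^{-n}\,\E[Z_n],\]
see also \cite[Proposition 2]{BBJ}. Consider a family of laws for $(A,N)$, indexed by $\theta$ in a neighbourhood of $0$, such that:
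\begin{itemize}
\item[(H1)] the pair $(A,N)$ is stochastically non-decreasing in $\theta$ for the coordinatewise order, and for some $c>0$ the function $\theta\mapsto\E_\theta[(A+N-1)_+]-c\theta$ is non-decreasing;
\item[(H2)] the process is subcritical for $\theta=0$ and supercritical for $\theta>0$;
\item[(H3)] some barrier for $\theta=0$ lies in a rectangle $(0,y_1)\times(0,h_1)$ on which $\Phi_\theta(y,h)$ is finite and $C^\infty$ jointly in $(\theta,y,h)$.
\end{itemize}

\begin{theorem}[Near-critical free energy]\label{thm:exponent}
Under \textup{(H1)--(H3)}, there are $c,C>0$ such that for all small $\eps>0$,
\[ \exp\Big(-C\eps^{-3/4}\log\frac1\eps\Big)\leq\mathcal F(\eps)\leq\exp\big(-c\,\eps^{-3/4}\big).\]
\end{theorem}

This should be compared with the Derrida--Retaux model \cite{DR}, in which cars arrive only on the last generation of a regular tree. Chen, Dagard, Derrida, Hu, Lifshits \& Shi \cite{CDDHLS} proved, under an integrability assumption, that its free energy is $\exp(-\eps^{-1/2+o(1)})$. The two models therefore have different critical exponents. We know of no earlier result of this kind for parking, even on the binary tree.

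The proofs in \cite{ACCH,CC} rest on the enumeration of fully parked trees, carried out in \cite{Ch} for the geometric case. We replace this enumeration by monotonicity and convexity arguments on the laws of the $Z_n$. Three ingredients have precedents. The equality case of \eqref{eq:barrier} is the system to which the kernel method \cite{BMJ} leads. Combining a generating function with its derivative at a single point, so as to remove the unknown mass at zero, is the idea used by Collet, Eckmann, Glaser \& Martin \cite{CEGM} for the Derrida--Retaux recursion. Lastly, random walks describing the flux along a branch appear in \cite{GP,CH,CCu}.

\paragraph{Examples.}
In the first two examples $A$ is independent of $N$ and has generating function $G$. The computations are in Section \ref{sec:examples}. \medskip\\
\textit{Regular trees.} On the $d$-ary tree, the process is subcritical if and only if there is $y>1$ with $G(y)<\infty$ and
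\begin{equation}\label{eq:dary} (y-d)\,G(y)\geq y(y-1)\,G'(y).\end{equation}
For Poisson arrivals of mean $\alpha$, the threshold is $\alpha_c=(\sqrt d-\sqrt{d-1})^2$. For binary arrivals (two cars with probability $\alpha/2$, none otherwise), we get $\alpha_c\sim(5\sqrt5-11)\,d^{-2}$ as $d\to\infty$. The order $d^{-2}$ was found in \cite{BBJ}. \medskip\\
\textit{Poisson trees.} If $N$ and $A$ are Poisson with means $m>1$ and $\alpha$, the process is subcritical if and only if
\begin{equation}\label{eq:poisson} \alpha<\frac12\qquad\text{and}\qquad m-\log m\leq1+\frac1{4\alpha}-\alpha+\log(2\alpha).\end{equation}
\textit{Arrivals on the leaves.} Let $f$ be the generating function of $N$, with $f(0)>0$. Suppose that only the leaves receive cars, with generating function $G$. The process is subcritical if and only if there is $h>1$ such that, with $y=f'(h)$ and all terms finite,
\begin{equation}\label{eq:leaves} f(h)-h\geq f(0)\big(1-G(y)+(y-1)G'(y)\big).\end{equation}

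\paragraph{Outline of the paper.}
Section \ref{sec:trans} relates barriers to the recursion satisfied by the flux. In Section \ref{sec:proba} we deduce Theorem \ref{thm:main} and work out the examples. Theorem \ref{thm:exponent} is proved in Section \ref{sec:near}.

\section{Phase transition}\label{sec:trans}
Throughout, $f(h)=\E[h^N]$ and $\xi<1$ is the probability that $\mathcal T$ is finite. Recall that the fixed points of $f$ in $[0,1]$ are $\xi$ and $1$, and that $f'(\xi)<1$.

\subsection{Two regimes}
Given a law $\pi$ on $\{0,1,2,\dots\}$, let $(\zeta_i)$ be i.i.d.\ with law $\pi$ and independent of $(A,N)$. We set
\[ S:=A+\zeta_1+\dots+\zeta_N\qquad\text{and}\qquad T\pi:=\text{the law of }(S-1)_+ .\]
The map $T$ preserves the stochastic order $\preceq$. Splitting the tree at its root shows that $Z_n$ has law $\pi_n:=T^n\delta_0$. The next lemma is essentially in \cite{GP,BBJ}; we include the short proof since $A$ and $N$ may be dependent here.

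\begin{lemma}[Dichotomy]\label{lem:dicho}
The process is either subcritical or supercritical. In the first case, the law $\pi$ of $Z$ satisfies $T\pi=\pi$ and $X$ has the law of $S$. If $m$ and $\E[A]$ are finite, then $\mathcal F$ exists and for all $n$,
\begin{equation}\label{eq:free}
m^{-n}\Big(\E[Z_n]-\frac1{m-1}\Big)\leq\mathcal F\leq m^{-n}\Big(\E[Z_n]+\frac{\E[A]}{m-1}\Big).
\end{equation}
\end{lemma}
\begin{proof}
By monotone convergence, $X$ is the sum of the arrivals at the root and of the fluxes coming from its children, which are independent copies of $Z$. This gives the second claim, and shows that $\P(X<\infty)$ is a fixed point of $f$. Since $X$ is finite when $\mathcal T$ is, the first claim follows. Finally $m\E[Z_n]-1\leq\E[Z_{n+1}]\leq m\E[Z_n]+\E[A]$. Hence the left side of \eqref{eq:free} is non-decreasing in $n$, the right side is non-increasing, and their difference tends to $0$.
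\end{proof}

\subsection{Barriers cannot be crossed}
To a law $\pi$ we attach the number $p=\P(S=0)$ and the series
\begin{gather*}
H(y)=\sum_{k\geq0}\pi(k)y^k,\qquad \Delta(y)=\sum_{k\geq1}\big(T\pi[k,\infty)-\pi[k,\infty)\big)y^k,\\
W(y)=\partial_h\Phi(y,H(y))=\sum_{j\geq0}w_jy^j,\quad\text{where}\quad w_j=\E\big[N\mathbf 1_{A+\zeta_1+\dots+\zeta_{N-1}=j}\big].
\end{gather*}
We add a subscript $\pi$ when needed, or $n$ when $\pi=\pi_n$. Since $S$ has generating function $\Phi(y,H(y))$,
\begin{equation}\label{eq:rec} yH_{T\pi}(y)=\Phi(y,H(y))+(y-1)p .\end{equation}
Therefore, for $y\neq1$ such that $H(y)$ and $\Phi(y,H(y))$ are finite,
\begin{equation}\label{eq:delta} \Delta(y)=\frac y{y-1}\big(H_{T\pi}(y)-H(y)\big)=p-V(y,H(y)).\end{equation}
We call $\pi$ \emph{ascending} if $\pi\preceq T\pi$, that is, if $\Delta$ has non-negative coefficients. Every $\pi_n$ is ascending. Observe also that
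\begin{equation}\label{eq:grad}
\partial_hV=\frac{y-\partial_h\Phi}{y-1},\qquad\partial_yV=\frac{\Phi-(y-1)\partial_y\Phi-h}{(y-1)^2},
\end{equation}
so that the barriers are the points of $(1,\infty)^2$ at which both partial derivatives of $V$ are non-negative.

\begin{proposition}\label{prop:suff}
If $(y,h)$ is a barrier, then $\E[y^Z]\leq h$.
\end{proposition}
\begin{proof}
We show by induction that $H_n(y)\leq h$ and $H_n'(y)<\infty$. This is clear for $H_0=1$. If it holds at rank $n$, then $H_{n+1}(y)$ and $H_{n+1}'(y)$ are finite by \eqref{eq:rec}, because $\Phi$ and its first derivatives are finite at $(y,h)$.

Suppose that $H_{n+1}(y)>h$. Some convex combination $\pi$ of $\pi_n$ and $\pi_{n+1}$ then has $H_\pi(y)=h$. It satisfies $\pi\preceq\pi_{n+1}=T\pi_n\preceq T\pi$, and $T\pi\neq\pi$ since $H_{T\pi}(y)\geq H_{n+1}(y)>h$. Thus $\Delta_\pi$ is a non-zero series with non-negative coefficients and no constant term, and $\Delta_\pi'(y)>0$. But differentiating \eqref{eq:delta} from the left at $y$ gives
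\[ \Delta_\pi'(y)=-\partial_yV(y,h)-H_\pi'(y)\,\partial_hV(y,h)\leq0 .\]
This contradiction completes the induction, and we conclude by monotone convergence.
\end{proof}

\subsection{Construction of a barrier}
In this subsection the process is subcritical, and $H$, $W$ and $p$ refer to the law $\pi$ of $Z$. Since $T\pi=\pi$, Equation \eqref{eq:rec} gives
\begin{equation}\label{eq:apriori} \Phi(y,H(y))\leq yH(y)\qquad\text{for }y\geq1.\end{equation}
Our assumptions imply $\P(N\geq2)>0$ and $\pi(0)<1$. By the latter, $n\,\P(\zeta_1+\dots+\zeta_{n-1}\leq j)$ is bounded in $n$, so every $w_j$ is finite.

\begin{lemma}\label{lem:tail}
There exists $y\in[1,\infty)$ such that $W(y)\leq y$.
\end{lemma}
\begin{proof}
Let $\rho\geq1$ be the radius of convergence of $H$.

\emph{Case $\rho<\infty$.} We claim that $W(\rho)\leq\rho$. Otherwise, we can find an integer $J$ and reals $0<y_-<\rho<y_+$ such that
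\[ \beta:=\frac{w_0}{y_+}+\sum_{j=1}^Jw_j\,y_-^{j-1}>1 .\]
Let $k\geq2J$. The events $\{i\leq N,\ \zeta_i=k+1-j,\ S-\zeta_i=j\}$, for $i\geq1$ and $0\leq j\leq J$, are disjoint, because on such an event $\zeta_i$ is the only one of $\zeta_1,\dots,\zeta_N$ to exceed $J$. Each of them implies $S=k+1$. Hence
\[ \pi(k)\geq\sum_{j=0}^Jw_j\,\pi(k+1-j).\]
For $L>0$, put $\psi(k)=\min(y_+^k,Ly_-^k)$. The ratios $\psi(k+1)/\psi(k)$ lie in $[y_-,y_+]$, and the sum $\Sigma=\sum_{k\geq2J}\pi(k)\psi(k)$ is finite since $y_-<\rho$. We obtain
\[ \Sigma\geq\sum_{i>2J}\pi(i)\sum_{j=0}^Jw_j\psi(i+j-1)\geq\beta\sum_{i>2J}\pi(i)\psi(i)\geq\beta\big(\Sigma-y_+^{2J}\big).\]
So $\Sigma$ is bounded uniformly in $L$. Letting $L\to\infty$ gives $H(y_+)<\infty$, which contradicts $y_+>\rho$.

\emph{Case $\rho=\infty$.} By \eqref{eq:apriori} we have $\P(N\geq2)H(y)\leq y$ for all $y\geq1$, so $Z\leq1$ and $S\leq2$ almost surely. As $\pi(1)>0$, this forces $A+N\leq2$ almost surely. Put $g(u)=\E[u^N\mathbf 1_{A+N=2}]$. Then $\pi_{n+1}(1)=g(\pi_n(1))$ and $g\leq f$, whence $\pi(1)\leq\xi$. Now $W$ is affine with slope $g'(\pi(1))\leq f'(\xi)<1$, so any large $y$ works.
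\end{proof}

\begin{proposition}\label{prop:nec}
In the subcritical regime, let $Y=\min\{y\geq1:W(y)\leq y\}$. Then $W(Y)=Y$ and $(Y,H(Y))$ is a barrier.
\end{proposition}
\begin{proof}
The series $W$ is finite and continuous up to the point given by Lemma \ref{lem:tail}, and $W(1)=m>1$. So $Y$ is well defined, $Y>1$ and $W(Y)=Y$. We have $H(Y)>1$ since $\pi(0)<1$, and $H(Y)<\infty$ since $W(Y)\geq\P(N\geq2)H(Y)$. By \eqref{eq:apriori}, $\Phi(Y,H(Y))$ is finite too.

For $1<y<Y$, Equation \eqref{eq:delta} reads $V(y,H(y))=p$, and $\partial_hV(y,H(y))<0$ because $W(y)>y$. Differentiating, we find $\partial_yV(y,H(y))=-H'(y)\partial_hV(y,H(y))\geq0$, that is,
\[ H(y)+(y-1)\,\partial_y\Phi(y,H(y))\leq\Phi(y,H(y)).\]
By monotone convergence, this inequality still holds at $y=Y$.
\end{proof}

\section{Probabilistic consequences}\label{sec:proba}
\subsection{Location of the threshold: Theorem \ref{thm:main}}
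The criterion and the bound $\E[y^Z]\leq h$ are Propositions \ref{prop:suff} and \ref{prop:nec}. It remains to compute $p=\P(X=0)$ in the subcritical regime. Let $H$ be the generating function of $Z$ and let $(y,h)$ be a barrier. By \eqref{eq:grad}, the function $V(y,\cdot)$ is non-decreasing on $[0,h]$. Since $H(y)\leq h$ and $\Delta=0$, Equation \eqref{eq:delta} gives
\[ p=V(y,H(y))\leq V(y,h).\]
Equality holds at the barrier $(Y,H(Y))$, where $\partial_h\Phi=W(Y)=Y$. \qed

\subsection{Examples}\label{sec:examples}
Suppose first that $\Phi(y,h)=G(y)f(h)$, and put $B(y)=G(y)-(y-1)G'(y)$. By strict convexity of $G$, we have $B(y)<1$ for $y>1$. By Theorem \ref{thm:main}, the process is subcritical if and only if
\begin{equation}\label{eq:indep} G(y)f'(h)=y\quad\text{and}\quad B(y)f(h)\geq h\qquad\text{for some }y,h>1.\end{equation}
\textit{Regular trees.} For $f(h)=h^d$, the equation gives $h^{d-1}=y/(dG(y))$. The inequality becomes $B(y)h^{d-1}\geq1$, which implies $h>1$ and is equivalent to \eqref{eq:dary}. For Poisson and for binary arrivals, \eqref{eq:dary} reads respectively
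\[ \alpha\leq\max_{y>d}\frac{y-d}{y(y-1)}=\big(\sqrt d-\sqrt{d-1}\big)^2\qquad\text{and}\qquad\frac\alpha{2-\alpha}\leq\max_{y>d}\frac{y-d}{y^2(y+d-2)}.\]
For $d=2$ we recover the thresholds $3-2\sqrt2$ and $1/14$ of \cite{ACCH}. As $d\to\infty$, the last maximum is equivalent to $d^{-2}\max_{x>1}\frac{x-1}{x^2(x+1)}=d^{-2}(5\sqrt5-11)/2$, the optimal $x$ being the golden ratio. \medskip\\
\textit{Poisson trees.} For $f(h)=\mathrm e^{m(h-1)}$, eliminating $h$ turns \eqref{eq:indep} into
\[ y>mG(y)\quad\text{and}\quad\frac{yB(y)}{G(y)}-\log\frac y{G(y)}\geq m-\log m\qquad\text{for some }y>1.\]
Since $B(y)<1$, the second inequality implies the first whenever $y\geq G(y)$. For Poisson arrivals, its left side is $y-\log y-\alpha(y-1)^2$. If $\alpha\geq1/2$, this is at most $1<m-\log m$. If $\alpha<1/2$, it is maximal at $y=1/(2\alpha)$, where $y\geq G(y)$. This gives \eqref{eq:poisson}. \medskip\\
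\textit{Geometric trees.} Let $f(h)=(1-q)/(1-qh)$, so that $m=q/(1-q)$, and put $\varphi(y)=G(y)+yB(y)$. Eliminating $h$ turns \eqref{eq:indep} into
\[ y>mG(y)\quad\text{and}\quad R(y):=\frac{\varphi(y)}{\sqrt{yG(y)}}\geq\frac1{\sqrt{q(1-q)}}=\sqrt m+\frac1{\sqrt m}\qquad\text{for some }y>1.\]
We have $R(1)=2$, and for $y>1$ the derivative $R'$ has the sign of $D=(G-yG')^2-2y^2GG''$. The function $D$ decreases as long as $G>yG'$, and it is negative afterwards by the Cauchy--Schwarz inequality. Suppose, as in \cite{CC}, that it has a zero $t_c>0$. Then the maximum of $R$ over $y\geq1$ is at $\max(1,t_c)$. If $t_c>1$, then $z=t_c/G(t_c)>1$ and $0<R(t_c)<\sqrt z+1/\sqrt z$, so at $t_c$ the second inequality again implies the first. The process is thus subcritical if and only if $t_c>1$ and $t_cG(t_c)/\varphi(t_c)^2\leq q(1-q)$. This is \cite[Theorem 1]{CC}. \medskip\\
\textit{Arrivals on the leaves.} Here $\Phi(y,h)=f(h)+f(0)(G(y)-1)$, and \eqref{eq:leaves} is \eqref{eq:barrier} with $\partial_h\Phi=y$. \medskip

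Theorem \ref{thm:exponent} applies, with $\theta=\alpha-\alpha_c$, to binary, geometric or Poisson arrivals of mean $\alpha$ on regular, geometric or Poisson trees. Indeed, (H1) holds with $c=\P(N\geq1)$, and (H3) holds because the set where $\Phi$ is finite is open. A barrier exists for small $\alpha$, so $\alpha_c>0$. Finally $\alpha_c$ is subcritical by \cite[Theorem 1]{BBJ}, which gives (H2).

\section{The near-critical regime: Theorem \ref{thm:exponent}}\label{sec:near}
We now assume (H1)--(H3). By \eqref{eq:free}, we have to estimate the time that $\E[Z_n]$ needs to become large. The letters $c,C$ denote positive constants which may change from line to line but do not depend on $\eps$, $n$ or $y$, and $\asymp$ means equality up to such constants. We always take $\eps$ small enough.

We first record a consequence of (H1). Let $\pi$ have a finite mean and put $u=1-\pi(0)$. When $a+n\geq1$, adding one to $a$ or to $n$ increases $\E[(a+\zeta_1+\dots+\zeta_n-1)_+]$ by at least $u^2$. This expectation minus $u^2(a+n-1)_+$ is thus non-decreasing in $(a,n)$, and so
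\begin{equation}\label{eq:sprinkle}
\operatorname{mean}(T_{\theta'}\pi)-\operatorname{mean}(T_\theta\pi)\geq c\,u^2(\theta'-\theta)\qquad\text{for }\theta<\theta'.
\end{equation}

\subsection{Local coordinates at the critical point}
Put $\kappa_\theta(y,h)=\partial_h\Phi_\theta(y,h)/y-1$. Given a law $\pi$ and a parameter $\theta$, our main object is
\[ K(y):=\kappa_\theta(y,H(y))=\sum_{j\geq0}w_jy^{j-1}-1\in(-1,\infty],\qquad y\geq1 .\]
It is convex and lower semicontinuous in $y$, and non-decreasing in $\pi$ and in $\theta$.

Let $(y_c,h_c)$ be the barrier given by Proposition \ref{prop:nec} for $\theta=0$. By Proposition \ref{prop:suff} it is coordinatewise below every barrier, so it lies in the rectangle of (H3). We have $\kappa_0(y_c,h_c)=0$ and $\partial_h\kappa>0$. Fix a small $r>0$ and let $I=[y_c-r,y_c+r]$. For $y\in I$ and $|\theta|,|k|\leq r$, the equation $\kappa_\theta(y,h)=k$ has a unique solution $h=\mathsf h_\theta(y,k)$, which is smooth and lies in $(1,h_1)$. Define
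\[ M_\theta(y)=V_\theta(y,\mathsf h_\theta(y,0)),\qquad Q_\theta(y,k)=M_\theta(y)-V_\theta(y,\mathsf h_\theta(y,k)).\]
By \eqref{eq:grad} we have $\partial_hV=-y\kappa/(y-1)$. It follows that $Q=bk^2$ and $\partial_kQ=\tilde bk$ for smooth positive functions $b,\tilde b$ of $(\theta,y,k)$. It also follows that
\begin{equation}\label{eq:Mbarrier} (y,\mathsf h_\theta(y,0))\text{ is a barrier}\iff M_\theta'(y)\geq0 .\end{equation}
In these coordinates, \eqref{eq:delta} becomes
\begin{equation}\label{eq:key}
\Delta(y)=p-M_\theta(y)+Q_\theta(y,K(y))\qquad\text{whenever }y\in I\text{ and }|K(y)|\leq r.
\end{equation}

\begin{lemma}\label{lem:M}
For $\theta=0$ and $\pi$ the law of $Z$, we have $K(y)>0$ for all $y\geq1$ other than $y_c$. Moreover, if $r$ is small enough, there are smooth positive functions $a_1,a_2$ such that
\begin{equation}\label{eq:M} -M_\theta'(y)=a_1(\theta,y)\,\theta+a_2(y)(y-y_c)^2\qquad\text{for }y\in I,\ |\theta|\leq r.\end{equation}
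\end{lemma}
\begin{proof}
The convex function $K$ is positive on $[1,y_c)$ and vanishes at $y_c$, so its left derivative $K'(y_c)$ is finite and non-positive. Since $\Delta=0$, Equation \eqref{eq:key} gives $M_0-p=bK^2$ on a left neighbourhood of $y_c$. Hence $M_0'(y_c)=0$ and $M_0''(y_c)=2bK'(y_c)^2$. By (H2) and \eqref{eq:Mbarrier}, we have $M_\theta'<0$ on $I$ for $\theta>0$, so $M_0'\leq0$ on $I$. Thus $M_0'$ has a maximum at $y_c$, and $M_0''(y_c)=K'(y_c)=0$.

We have $w_0>0$, for otherwise $K$ would be non-decreasing. As $K''(y)\geq2w_0/y^3$ wherever $K$ is finite, we get the first claim, together with $K(y)\geq c(y_c-y)^2$ near $y_c$. If $M_0'''(y_c)$ were zero, then $M_0^{(4)}(y_c)$ would be zero too, because $M_0'$ has a maximum at $y_c$. This would give $K(y)^2=O((y_c-y)^5)$ as $y\uparrow y_c$, a contradiction. So $M_0'''(y_c)<0$.

For $\theta\geq0$, let $\Delta^\theta$ be the series attached to the same law $\pi$ and to $T_\theta$. Its coefficients are non-negative, so \eqref{eq:delta} and \eqref{eq:sprinkle} yield
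\[ -\big(\partial_yV_\theta+H'(y_c)\,\partial_hV_\theta\big)(y_c,h_c)=(\Delta^\theta)'(y_c)\geq\Delta^\theta(1)\geq c\theta,\]
with equality at $\theta=0$. Here $H'(y_c)=\partial_y\mathsf h_0(y_c,0)$, because $K'(y_c)=0$. Since $\partial_\theta M_\theta(y)=(\partial_\theta V_\theta)(y,\mathsf h_\theta(y,0))$, the derivative of the left side at $\theta=0$ is $-\partial_\theta M_\theta'(y_c)|_{\theta=0}$. This number is therefore positive, and \eqref{eq:M} follows from Taylor's formula.
\end{proof}

We shall differentiate \eqref{eq:key} along the iterates of an ascending law whose generating function converges beyond $y\in I$. This is legitimate as long as $|K(y)|\leq r$. Indeed, the point $(y,H(y))$ has then stayed in the rectangle of (H3), and by \eqref{eq:rec} the generating functions still converge beyond $y$. We get
\begin{equation}\label{eq:keyprime}
\Delta'=-M_\theta'+\partial_yQ+K'\,\partial_kQ,\qquad K'=\partial_y\kappa+H'\,\partial_h\kappa .
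\end{equation}
In particular $H'(y)\leq C$ when $K'(y)\leq0$. For an ascending law we also have $\Delta\leq y\Delta'$. Since $H_{T\pi}-H=(1-1/y)\Delta$, this gives, at $y\in I$,
\begin{equation}\label{eq:incr}
0\leq H_{T\pi}-H\leq C\Delta',\qquad0\leq H_{T\pi}'-H'\leq C\Delta',\qquad H_{T\pi}''-H''\leq\Delta''+2\Delta'.
\end{equation}
From now on $\pi_n$, $H_n$, $K_n$, $\Delta_n$, $M$ and $Q$ refer to the parameter $\theta=\eps$, unless stated otherwise.

\subsection{Upper bound on the free energy}
The idea is to run the recursion from the law of the flux at the subcritical parameter $-\eps$.

\begin{proposition}\label{prop:slow}
There are $y_\eps\in I$ and an integer $n_*\asymp\eps^{-3/4}$ such that $K_{n_*}(y_\eps)\leq C\eps^{3/4}$.
\end{proposition}
\begin{proof}
Let $y_\eps$ be the smallest zero of $M_{-\eps}'$ in $I$. By \eqref{eq:M}, we have $y_c-y_\eps\asymp\sqrt\eps$ and $M_{-\eps}''(y_\eps)\asymp\sqrt\eps$. Let $\hat\pi_0$ be the law of $Z$ at the parameter $-\eps$. By monotonicity, its generating function converges at $y_c$. Let $K^-$ be its function $K$, for the parameter $-\eps$.

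We first show that $y_\eps$ is the first zero of $K^-$. By \eqref{eq:Mbarrier} and Proposition \ref{prop:suff}, $K^-(y_\eps)\leq0$. The laws of $(A,N)$ and of each $Z_n$ are continuous in $\theta$. By Fatou's lemma, $K_n(y_c-r)$ is then lower semicontinuous in $\theta$, and so is its increasing limit. Hence $K^-(y_c-r)>0$ by Lemma \ref{lem:M}. By convexity, the first zero $Y$ of $K^-$ lies in $(y_c-r,y_\eps]$. Proposition \ref{prop:nec} and \eqref{eq:Mbarrier} give $M_{-\eps}'(Y)\geq0$, so $Y=y_\eps$. Now \eqref{eq:key} gives $M_{-\eps}''(y_\eps)=2b\,(K^-)'(y_\eps)^2$, whence $(K^-)'(y_\eps)\leq-c\eps^{1/4}$.

Let $\hat\pi_n=T_\eps^n\hat\pi_0$. These laws are ascending for $T_\eps$, and $\pi_n\preceq\hat\pi_n$. Let $k_n$ and $k_n'$ be the values of $K$ and $K'$ at $y_\eps$, for the law $\hat\pi_n$ and the parameter $\eps$. Changing the parameter from $-\eps$ to $\eps$ changes $\kappa$ and its derivatives by $O(\eps)$. Thus $0\leq k_0\leq C\eps$ and $k_0'\leq-2c_1\eps^{1/4}$ for some $c_1>0$, and $k_n\geq0$ for all $n$. Suppose that
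\begin{equation}\label{eq:ind} k_n\leq\sqrt\eps\qquad\text{and}\qquad k_n'\leq-c_1\eps^{1/4}.\end{equation}
Then \eqref{eq:M} and \eqref{eq:keyprime} give
\[ 0\leq\Delta_{\hat\pi_n}'(y_\eps)\leq C\eps+Ck_n^2-c\eps^{1/4}k_n\leq C\eps-\tfrac c2\,\eps^{1/4}k_n .\]
Hence $k_n\leq C\eps^{3/4}$ and $\Delta_{\hat\pi_n}'(y_\eps)\leq C\eps$. By \eqref{eq:incr}, we deduce $k_{n+1}\leq k_n+C\eps\leq\sqrt\eps$ and $k_{n+1}'\leq k_n'+C\eps$. By induction, \eqref{eq:ind} holds up to $n_*=\lfloor c\eps^{-3/4}\rfloor$ for $c$ small enough, and $K_{n_*}(y_\eps)\leq k_{n_*}\leq C\eps^{3/4}$.
\end{proof}

In particular $H_{n_*}(y_\eps)\leq h_1$, so that $\E_\eps[Z_{n_*}]\leq C$. The upper bound of Theorem \ref{thm:exponent} now follows from \eqref{eq:free}.

\subsection{Leaving the critical window}
We next show that $K_n$ is positive everywhere after $O(\eps^{-3/4})$ steps. Fix a small $r'\in(0,r/3)$ and let $I'=[y_c-r',y_c+r']$. There are $n_0\geq1$ and $\eta>0$, independent of $\eps$, such that for $n\geq n_0$ and $y\geq1$,
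\begin{equation}\label{eq:loc} K_n(y)\geq-r',\qquad\text{and}\qquad K_n(y)\geq\eta\quad\text{if }|y-y_c|\geq r'.\end{equation}
Indeed, by monotonicity it is enough to check this at $\theta=0$. There $K_n$ increases to the function $K$ of Lemma \ref{lem:M}. So for large $n$ we have $K_n(y_c\pm r')\geq\eta$ while $K_n(y_c)\leq0$, and the second bound follows by convexity. The first one holds for large $n$ because the compact sets $\{y\in I':K_n(y)\leq-r'\}$ decrease to the empty set.

Put $\lambda(y)=\sqrt{\eps+(y-y_c)^2}$. This function is $1$-Lipschitz and at most $2r'$ on $I'$, and $-M'\asymp\lambda^2$ on $I$. Let $z\leq y$ be points of $I$ at which $|K_n|\leq r$. As $\Delta_n$ is non-negative and non-decreasing, \eqref{eq:key} gives
\begin{equation}\label{eq:two}
\Delta_n(y)\geq M(z)-M(y)+Q(y,K_n(y))-Q(z,K_n(z))\geq0 .
\end{equation}
We deduce that for $y\in I'$ with $|K_n(y)|\leq r'$, and for $0\leq x\leq2r'$,
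\begin{equation}\label{eq:left} K_n(y-x)^2\leq C\big(K_n(y)^2+x(\lambda(y)+x)^2\big)<r^2 .\end{equation}
Indeed, the first inequality follows from \eqref{eq:two} as long as $|K_n(y-x)|\leq r$, with $C$ independent of $r'$. We choose $r'$ so small that the second one holds. By continuity, $|K_n(y-x)|$ then never reaches $r$.

\begin{lemma}\label{lem:speed}
There is $\sigma>0$ such that for all $y\in I'$,
\[ K_n(y)\geq-\frac Cn\quad\text{for }n\geq n_0,\qquad\qquad K_n(y)\geq\sigma\lambda(y)^{3/2}\quad\text{for }n\geq C\lambda(y)^{-3/2}.\]
\end{lemma}
\begin{proof}
Write $k_n=K_n(y)$ and $\lambda=\lambda(y)$. We claim that for a suitable $\sigma\in(0,1/2)$,
\begin{equation}\label{eq:riccati} \Delta_n(y)\geq c\,(k_n^2+\lambda^3)\qquad\text{whenever }n\geq n_0\text{ and }k_n\leq\sigma\lambda^{3/2}.\end{equation}
Suppose first that $|k_n|\leq\sigma\lambda^{3/2}$. By \eqref{eq:left} we have $K_n(y-\lambda)\leq C\lambda^{3/2}$, so $K_n(y-\sigma\lambda)\leq C\sigma\lambda^{3/2}$ by convexity. Take $z=y-\sigma\lambda$ if $K_n$ is non-negative there. Otherwise, take for $z$ a zero of $K_n$ in $I'$ to the left of $y-\sigma\lambda$, which exists by \eqref{eq:loc}. In both cases \eqref{eq:two} gives $\Delta_n(y)\geq(c\sigma-C\sigma^2)\lambda^3$, with constants independent of $\sigma$. We fix $\sigma$ so that $c\sigma-C\sigma^2>0$, which gives \eqref{eq:riccati} in this case. If instead $k_n<-\sigma\lambda^{3/2}$, we apply \eqref{eq:two} to a zero $z<y$ of $K_n$ and get $\Delta_n(y)\geq ck_n^2$. This proves \eqref{eq:riccati}.

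Since $\partial_h^2\Phi\geq2\P(N\geq2)$ on $[1,\infty)^2$, we have $k_{n+1}-k_n\geq c\Delta_n(y)$. As long as $k_{n+1}<0$, the claim gives $1/|k_{n+1}|\geq1/|k_n|+c$, and the first bound follows. At time $n_0+\lceil\lambda^{-3/2}\rceil$ we thus have $k_n\geq-C\lambda^{3/2}$. From then on, $k_n$ increases by at least $c\lambda^3$ at each step until it exceeds $\sigma\lambda^{3/2}$. This gives the second bound.
\end{proof}

We also need the shape of $K_n$ near its minimum, shortly after this minimum has become positive.

\begin{proposition}\label{prop:shape}
There are $n_1\asymp\eps^{-3/4}$ and $s\in I'$ such that $\gamma:=K_{n_1}(s)\asymp\eps^{3/4}$, $K_{n_1}'(s)=0$ and
\[ K_{n_1}(s-x)-\gamma\asymp\eps^{-1/4}x^2\qquad\text{for }0\leq x\leq\sqrt\eps .\]
\end{proposition}
\begin{proof}
\emph{Choice of $n_1$ and $s$.} Let $\gamma_n=\inf_{y\geq1}K_n(y)$, and let $n_1$ be the first $n\geq n_*$ with $\gamma_n\geq\sigma\eps^{3/4}$. By \eqref{eq:loc} and Lemma \ref{lem:speed}, we have $n_1\leq C\eps^{-3/4}$. The same lemma provides $C_1$ such that
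\begin{equation}\label{eq:wings} K_n(y)\geq\sigma|y-y_c|^{3/2}\qquad\text{for }n\geq n_*\text{ and }C_1\sqrt\eps\leq|y-y_c|\leq r'.\end{equation}
Hence, if $n\geq n_*$ and $\gamma_n=O(\eps^{3/4})$, the infimum is attained at a point $s_n=y_c+O(\sqrt\eps)$. As $K_n$ is finite beyond $s_n$, we have $K_n'(s_n)=0$.

Let us check that $\gamma_{n_1}\leq C\eps^{3/4}$. If $n_1=n_*$, this is Proposition \ref{prop:slow}. Otherwise take $n=n_1-1$. Then $-C/n\leq\gamma_n<\sigma\eps^{3/4}$, so \eqref{eq:keyprime} gives $\Delta_n'(s_n)\leq C\eps$, and \eqref{eq:incr} gives $K_{n_1}(s_n)\leq\gamma_n+C\eps$. We may thus set $s=s_{n_1}$.

\emph{The second derivative at $s$.} Let $n_0\leq n\leq n_1$. By Lemma \ref{lem:speed} and the bound on $n_1$, we have $|K_n(s)|\leq C/n$ and $\lambda(s)\leq Cn^{-2/3}$. The measure $(w_j)$ has mass $m$ and increases stochastically with $n$, and $j\mapsto(j-1)s^{j-2}$ is increasing. So $K_n'(s)\leq K_{n_1}'(s)=0$. Convexity and \eqref{eq:left}, with $x=r'n^{-2/3}$, then give
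\[ |K_n'(s)|\leq\frac{K_n(s-x)-K_n(s)}x\leq Cn^{-1/3}.\]
By \eqref{eq:keyprime}, we get $\Delta_n'(s)\leq Cn^{-4/3}$. We now differentiate \eqref{eq:key} twice at $s$. Using $|M''(s)|\leq C\sqrt\eps$, $\partial_kQ\leq C\gamma$ and $K_n''\geq0$, we find
\[ \Delta_n''=-M''+\partial_y^2Q+2K_n'\,\partial_y\partial_kQ+(K_n')^2\,\partial_k^2Q+K_n''\,\partial_kQ\leq Cn^{-2/3}+C\gamma K_n''.\]
Since $H_n'(s)\leq C$, we have $K_n''(s)\leq C(1+H_n''(s))$. So \eqref{eq:incr} yields
\[ H_{n+1}''(s)\leq(1+C\gamma)H_n''(s)+Cn^{-2/3}.\]
Moreover $H_{n_0}''(s)\leq C$, as one sees by differentiating \eqref{eq:rec} twice for each of the first $n_0$ steps. Since $\gamma n_1\leq C$, we conclude that $K_{n_1}''(s)\leq Cn_1^{1/3}\leq C\eps^{-1/4}$.

\emph{Conclusion.} For $0\leq x\leq s-1$, put
\[ \chi(x)=\int_0^1(1-t)K_{n_1}''(s-tx)\,\mathrm dt,\qquad\text{so that}\qquad K_{n_1}(s-x)-\gamma=x^2\chi(x).\]
The function $K_{n_1}''(y)-2w_0/y^3$ is non-decreasing and $w_0\leq m$, so $\chi(x')\leq\chi(x)+C$ for $x\leq x'$. We have just seen that $\chi(0)\leq C\eps^{-1/4}$. By \eqref{eq:wings}, we have $\chi(C_2\sqrt\eps)\geq c\eps^{-1/4}$ for a large constant $C_2\geq1$. Hence $\chi\asymp\eps^{-1/4}$ on $[0,\sqrt\eps]$.
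\end{proof}

\subsection{Lower bound on the free energy}
Let $(w_j)$ be the weights attached to $\pi_{n_1}$. We give an integer path with steps $j_1-1,\dots,j_\ell-1$ the weight $w_{j_1}\cdots w_{j_\ell}$. Let $\psi_\ell(k)$ be the total weight of the paths of length $\ell$ which start from $k$ and stay in $\{1,2,\dots\}$, with $\psi_\ell(0)=0$. The function $\psi_\ell$ is non-decreasing, and $\psi_{\ell+1}(k)=\sum_jw_j\psi_\ell(k+j-1)$ for $k\geq1$.

\begin{lemma}\label{lem:walk}
There is an integer $1\leq\ell\leq C\eps^{-3/4}\log(1/\eps)$ such that $\psi_{\ell-1}(1)\geq c\eps^{-2}$.
\end{lemma}
\begin{proof}
Let $(U_i)$ be the random walk started from $1$ which makes the step $j-1$ with probability $w_js^{j-1}/(1+\gamma)$, and let $\tau$ be its hitting time of $0$. For $0<x\leq\sqrt\eps$, define $u$ by $\mathrm e^u=(1+K_{n_1}(s-x))/(1+\gamma)$. Proposition \ref{prop:shape} shows that $u\asymp\eps^{-1/4}x^2$. The martingale $(1-x/s)^{U_i}\mathrm e^{-ui}$ is bounded up to time $\tau$, so
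\[ \E[1-\mathrm e^{-u\tau}]=x/s\asymp\eps^{1/8}\sqrt u .\]
As $x$ varies, $u$ covers an interval $(0,c\eps^{3/4}]$. Therefore
\[ \omega(t):=\E[\min(1,\tau/t)]\asymp\eps^{1/8}t^{-1/2}\qquad\text{for }t\geq C\eps^{-3/4}.\]
For $L>1$, splitting according to the value of $\tau$ gives
\[ \omega(Lt)\leq\omega(t)/L+\P(t\leq\tau\leq L^2t)+\omega(L^2t).\]
Taking for $L$ a large constant, we get $\P(t\leq\tau\leq L^2t)\geq c\eps^{1/8}t^{-1/2}$.

Choose $t$ such that $(1+\gamma)^t=\eps^{-4}$, so that $t\asymp\eps^{-3/4}\log(1/\eps)$. Some integer $\ell\in[t,L^2t]$ then satisfies $\P(\tau=\ell)\geq c\eps^{1/8}t^{-3/2}\geq\eps^2$. The paths from $1$ which first hit $0$ at time $\ell$ have total weight $s(1+\gamma)^\ell\,\P(\tau=\ell)\geq\eps^{-2}$. This weight is at most $w_0\psi_{\ell-1}(1)$, and $w_0\leq m$.
\end{proof}

To finish the proof, we raise the parameter from $\eps$ to $2\eps$ at time $n_1$. The laws $\bar\pi_i=T_{2\eps}^i\pi_{n_1}$ are ascending for $T_{2\eps}$, and $\bar\pi_i\preceq T_{2\eps}^{n_1+i}\delta_0$. Denote by $\bar H_i$ and $\bar\Delta_i$ the associated series. By \eqref{eq:sprinkle}, we have $\bar\Delta_0(1)\geq c\eps$. Subtracting two consecutive instances of \eqref{eq:rec} gives, for $0<y<1$,
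\[ \bar\Delta_{i+1}(y)=\frac{\bar W_i(y)\bar\Delta_i(y)}y+\text{constant},\qquad\bar W_i(y):=\E_{2\eps}\Big[y^A\sum_{l=0}^{N-1}\bar H_{i+1}(y)^l\bar H_i(y)^{N-1-l}\Big].\]
Write $\langle F,\psi\rangle=\sum_k\psi(k)[y^k]F$. By (H1), and since $\pi_{n_1}\preceq\bar\pi_i\preceq\bar\pi_{i+1}$, we have $\langle\bar W_i,\psi\rangle\geq\sum_jw_j\psi(j)$ for every non-decreasing $\psi\geq0$. Since $\psi_n(0)=0$, the constant plays no role when we pair with $\psi_n$, and we obtain
\[ \langle\bar\Delta_{i+1},\psi_n\rangle\geq\sum_{k\geq1}\big([y^k]\bar\Delta_i\big)\sum_{j\geq0}w_j\psi_n(k+j-1)=\langle\bar\Delta_i,\psi_{n+1}\rangle .\]
We iterate this inequality, with $\ell$ given by Lemma \ref{lem:walk}:
\[ \E_{2\eps}[Z_{n_1+\ell}]\geq\operatorname{mean}(\bar\pi_\ell)\geq\langle\bar\Delta_{\ell-1},\psi_0\rangle\geq\langle\bar\Delta_0,\psi_{\ell-1}\rangle\geq\bar\Delta_0(1)\,\psi_{\ell-1}(1)\geq\frac c\eps .\]
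By \eqref{eq:free}, it follows that $\mathcal F(2\eps)\geq\E_{2\eps}[N]^{-(n_1+\ell)}$. Since $n_1+\ell\leq C\eps^{-3/4}\log(1/\eps)$, Theorem \ref{thm:exponent} is proved. \qed

\subsection{Perspectives}
We expect that the logarithm in Theorem \ref{thm:exponent} can be removed and that $\eps^{3/4}\log\mathcal F(\eps)$ converges, but we have not proved this. Heuristically, the proof involves fluxes of order $\eps^{-1/2}$ and heights of order $\eps^{-3/4}$. This agrees with the scaling limit of Contat \& Curien \cite{CCu}, in which a critical fully parked tree with flux $k$ has height of order $k^{3/2}$. Other exponents should appear when (H3) fails, for instance for the non-generic laws of \cite{Ch,CC}. Finally, our method does not cover vertices with room for several cars. The analogue of \eqref{eq:rec} then contains several unknown constants, and one differentiation no longer removes them.

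\end{document}
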